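\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F_2}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\sE}{\mathsf E}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Homology of representation loop spaces]{On the homology of free algebras over equivariant little disks}
\author{Claude}
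\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $RO(C_2)$-graded mod $2$ Bredon homology of the free algebra on $X$ over the little disks in $V$, and hence of $\Omega^V\Sigma^VX$, for every nontrivial representation $V$ of $C_2$ and every finite complex $X$ with free homology. This is an additive equivariant form of F.~Cohen's theorem, and it extends Hill's computation for the sign representation and that of Behrens and Wilson for $\Omega^\rho S^{\rho+1}$. When $V$ contains the regular representation the answer is again free, on explicit monomials in Dyer--Lashof operations, brackets and norms. For the complete universe we need no hypothesis on the homology of $X$.
\end{abstract}

\maketitle

\section{Pairs of points in a representation}

Let us start by counting. Let $V=p+q\sigma$ be a representation of $C_2$ of dimension $n=p+q$. The unordered pairs of distinct points in $V$ form a space equivalent to $\RP^{n-1}$. A pair is invariant when its points are fixed or exchanged, so the fixed set is $\RP^{p-1}\amalg\RP^{q-1}$. Both spaces have $n$ mod $2$ homology classes. Now label the points by a representation sphere $S^\alpha$, and put $d=\dim\alpha$ and $f=\dim\alpha^{C_2}$. The underlying classes move to degrees $2d,\dots,2d+n-1$, and the fixed classes move to degrees
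\begin{equation}\label{eq:list}
2f,\ 2f+1,\ \dots,\ 2f+p-1;\qquad d,\ d+1,\ \dots,\ d+q-1.
\end{equation}
Bredon homology turns out to match the two collections in increasing order.

\begin{definition}\label{def:Q}
For $0\le i<n$, let $Q_i\alpha$ be the representation of dimension $2d+i$ whose fixed dimension is the $(i+1)$st smallest entry of \eqref{eq:list}. For a possibly empty sequence $I=(i_1\le\dots\le i_k)$ with entries in $[0,n-1]$, put $Q_I=Q_{i_1}\cdots Q_{i_k}$. We write $I\ge j$ if all entries are at least $j$.
\end{definition}

The aim of this paper is to show that this rule governs the homology of the whole free algebra $C_VX$ over the little disks operad $\cD(V)$. Here $X$ is a finite pointed $C_2$-CW complex. When $X$ and $X^{C_2}$ are connected, $C_VX\simeq\Omega^V\Sigma^VX$ \cite{RS}.

Let $\bH=H\underline{\mathbb F}_2$. By C.~May's structure theorem \cite{May,DHM}, there is an equivalence of $\bH$-modules $\bH\wedge X\simeq\bH\wedge Y$, where $Y$ is a finite wedge of representation spheres $S^\alpha$ and \textbf{antipodal summands} $S^\alpha\wedge S(m\sigma)_+$ of \textbf{length} $m\ge1$. Those of length one are the induced spheres. We say that $X$ has \textbf{free homology} if no other length occurs; compare \cite{HillFree}. Write $Y=Y_0\vee Y_1$, where $Y_1$ is the wedge of the induced summands.

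Let $L$ and $L_0$ be the free Lie algebras on $\tilde H_*Y$ and $\tilde H_*Y_0$, with bracket of degree $n-1$. Write $\xi=Q_{n-1}$, so that $[\xi y,-]=[y,[y,-]]$, and let a bar denote the involution. Theorem~\ref{thm:Lie} provides a basis
\[
\cB=\cB_0\amalg\cB_1\amalg\cW\amalg\overline{\cW},\qquad
\cB_1=\{[\xi^kw,\xi^k\bar w]\mid w\in\cW,\ k\ge0\},
\]
of $L$, where $\cB_0$ is a Hall basis of $L_0$. Our generators are the symbols
\[
\cG=\{Q_Ib\mid b\in\cB_0\amalg\cB_1\}\amalg\{N(Q_Iw)\mid w\in\cW\}.
\]
Their degrees are as follows. A bracket of classes from $S^{\alpha_1},\dots,S^{\alpha_r}$ has degree $\sum\alpha_i+(r-1)(V-1)$. If $y$ is an underlying class of degree $d$, then $N(y)$ has degree $d\rho$ and $[y,\bar y]$ has degree $d\rho+\sigma\otimes V-1$. The $Q_i$ act on degrees by Definition~\ref{def:Q}; when $p=0$ only the underlying degree of the input matters. For $\mathcal S\subset\cG$, let $\sE(\mathcal S)$ be the wedge of representation spheres indexed by the squarefree monomials in $\mathcal S$.

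\begin{theorem}\label{thm:A}
Let $p\ge1$ and $2\le n<\infty$, and let $X$ have free homology. If $q=0$, assume also that $Y_1=*$. Then there is an equivalence of $\bH$-modules
\[
\bH\wedge C_VX_+\simeq\bH\wedge\big(\sE(\cG)\vee J\big),
\]
where $J$ is a wedge of induced spheres.
\end{theorem}

Without a trivial summand in $V$ there is no product, and longer antipodal summands appear. Let $\partial$ be the Chevalley--Eilenberg differential on the exterior algebra $\Lambda(L_0)$, and let $\mathcal C$ be a wedge of spheres with trivial action whose homology is $\Lambda(L_0)/\ker\partial$.

\begin{theorem}\label{thm:B}
Let $V=q\sigma$ with $2\le q<\infty$, and suppose that $Y$ has no antipodal summand of length $m$ with $2\le m\le q$. Then there is an equivalence of $\bH$-modules
\[
\bH\wedge C_VX_+\simeq\bH\wedge\Big(\big(\sE(\cG-\cB_0)\wedge(S^0\vee Y_0\vee (S(V)_+\wedge\mathcal C))\big)\vee J\Big),
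\]
where $J$ is a wedge of induced spheres.
\end{theorem}

In both theorems $J$ is determined by the underlying homology, which is known (Theorem~\ref{thm:Cohen}). For $V=\infty\rho$ we can treat every $X$; when $X$ and $X^{C_2}$ are connected, this computes the homology of $Q_{C_2}X$.

\begin{theorem}\label{thm:C}
Let $V=\infty\rho$. Then $\bH\wedge C_VX_+$ is the smash product of $\bH$ with one factor for each summand of $Y$. A sphere $S^\alpha$ contributes $\bigwedge_I(S^0\vee S^{Q_I\alpha})$. With $d_I=\dim Q_I\alpha$, a summand $S^\alpha\wedge S(m\sigma)_+$ contributes
\[
\bigwedge_{I\ge m-1}\Big(S^0\vee\big(S^{d_I}\wedge S(m\sigma)_+\big)\vee S^{d_I\rho+m-1}\Big)\ \wedge\bigwedge_{0\le j<m-1}\ \bigwedge_{I\ge j}\big(S^0\vee S^{d_I\rho+j}\big).
\]
\end{theorem}

In particular, for every $V$ as above, the homology of $C_VS^\alpha$ is free on the squarefree monomials in the classes $Q_Ix$. Taking $\alpha=0$ gives the homology of all unordered configuration spaces of $V$ and of all the classifying spaces $B_{C_2}\Sigma_r$.

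The closest earlier results are these. Hill \cite{Hill} described the structure on $\cD(V)$-algebras, proposed it as a step towards an analogue of Cohen's theorem \cite{Cohen}, and computed the homology of $C_\sigma X$. For $q=1$ the hypothesis of Theorem~\ref{thm:B} is vacuous, and its formula is Hill's with coefficients reduced from $N_e^{C_2}\F$ to $\underline{\mathbb F}_2$. Behrens and Wilson \cite{BW} computed the case $V=\rho$, $X=S^1$ of Theorem~\ref{thm:A}, and Carrick, Guillou and Petersen \cite{CGP} determined its comodule structure. Wilson \cite{Wilson} developed stable Dyer--Lashof operations for $\infty\rho$ and computed the extended squares of some spheres; see also \cite{Sikora} for finite loop spaces. Dugger and Hazel \cite{DH} treated ordered configuration spaces. Like Behrens and Wilson, we test a proposed basis on underlying spectra and on geometric fixed points. The new point is that the second test reduces to a comparison of Poincar\'e series.

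Our results are additive: we give bases of monomials, but not the relations among the operations. For finite $V$ we also do not treat the antipodal summands excluded in Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection*{Notation and conventions}
The generator of $C_2$ is $\gamma$, and $\rho=1+\sigma$. The sign representation of $\Sigma_2$ is $\tau$. We write $H_*$ for underlying mod $2$ homology and $\Phi$ for geometric fixed points. For a vector space with an involution $\gamma$, put $\hH=\ker(1+\gamma)/\mathrm{im}(1+\gamma)$. Infinite smash products are colimits of finite ones. Let
\[
\bP_V(Y)=\bigvee_{r\ge0}\cD(V)_{r+}\wedge_{\Sigma_r}Y^{\wedge r}.
\]
We call $r$ the \textbf{weight}, and write $D_V(Y)$ for the summand of weight two. Stably, $C_VX_+\simeq\bP_V(X)$ \cite[Ch.~VII]{LMS}. Since $\bH$ is a commutative $C_2$-ring spectrum \cite{Ullman},
\[
A=\bH\wedge\bP_V(Y)
\]
is the free $\cD(V)$-algebra in $\bH$-modules on $\bH\wedge Y$. Hence $A\simeq\bH\wedge C_VX_+$, and any map $W\to A$ extends to $\bP_V(W)\to A$. A \textbf{class} is a map $y\colon S^\alpha\to A$. Its restriction is $y^e\in H_*:=\tilde H_*\bP_V(Y)$. All our constructions preserve weights, and our equivalences are the $\bH$-linear extensions of maps to $A$.

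\section{Operations on algebras over little disks}

\subsection{The underlying homology}

\begin{theorem}[Cohen \cite{Cohen}]\label{thm:Cohen}
Let $2\le n<\infty$. The commutative algebra $H_*$ has a Lie bracket of degree $n-1$, which is a derivation in each variable, and operations $Q_i\colon H_d\to H_{2d+i}$ for $0\le i<n$. They satisfy
\[
Q_0y=y^2,\qquad [Q_iy,y']=0\ \ (i<n-1),\qquad[\xi y,y']=[y,[y,y']].
\]
For any homogeneous basis $\cB$ of $L$, the algebra is polynomial on the $Q_Ib$ with $b\in\cB$ and $I\ge1$. Equivalently, the squarefree monomials in all the $Q_Ib$ form a basis. For $n=\infty$ the same holds with $\cB$ a basis of $\tilde H_*Y$.
\end{theorem}

Cohen uses a Hall basis. Any other basis works because $Q_i$ is additive for $i<n-1$ and $\xi(y+y')=\xi y+\xi y'+[y,y']$. For $n=1$ the same monomials give the Poincar\'e series, by Poincar\'e--Birkhoff--Witt (PBW).

For $n\ge2$, the involution acts trivially on the mod $2$ homology of $S(V)$ and of the Thom spaces over its projective space. It therefore commutes with all of this structure. For our choice of $\cB$ it permutes the squarefree monomials, and the fixed ones are the squarefree monomials in $\cG$, with $N(y)$ read as $y\bar y$.

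\subsection{Dyer--Lashof operations}
Recall from \cite{HK} that $\pi_\star\bH$ is the sum of $\F[a,u]$, with $|a|=-\sigma$ and $|u|=1-\sigma$, and of a cone in which every degree has fixed dimension at most $-2$. The class $u$ restricts to $1$.

\begin{lemma}\label{lem:two}
For finite $V$, and for $V=\infty\rho$, we have $\bH\wedge D_V(S^\alpha)\simeq\bigvee_{0\le i<n}\bH\wedge S^{Q_i\alpha}$.
\end{lemma}

\begin{proof}
We have $\cD(V)_2\simeq S(V\otimes\tau)$. Sort the list \eqref{eq:list}. Let $\ell_i$ be $1$ or $\sigma$ according as the $(i+1)$st entry comes from its first or second part, and put $V_i=\ell_0+\dots+\ell_i$. The stabilizer of a point of $S(\ell_i\otimes\tau)$ is the graph of $\ell_i$, so
\[
D_{V_i}(S^\alpha)/D_{V_{i-1}}(S^\alpha)\simeq S^{\alpha+\ell_i\otimes\alpha+\ell_i\otimes V_{i-1}}=S^{Q_i\alpha}.
\]
Suppose that the first $i$ cells split after smashing with $\bH$. The components of the next attaching map lie in degrees of $\pi_\star\bH$ with dimension at least $0$ and fixed dimension at least $-1$. The only nonzero elements there are the powers of $u$, and these are detected by restriction. The underlying attaching map is zero, because a Thom space over $\RP^i$ has $i+1$ homology classes.
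\end{proof}

This filtration is used in \cite{Wilson}, and the device of ordering the cells to force a splitting goes back to Lewis \cite{Lewis}. Fix such splittings. For a class $y$ of degree $\alpha$, let $Q_iy$ be the image of the $i$th generator under $D_V(S^\alpha)\to A$. It has degree $Q_i\alpha$ and restricts to $Q_i(y^e)$.

\subsection{Brackets and norms}
The stable collapse map $S^{V-1}\to S(V)_+$ carries the fundamental class. It therefore gives a map $\Sigma^{V-1}A\wedge A\to A$ which restricts to the bracket. If $p\ge1$, a fixed point of $S(V)$ gives a product.

An underlying class $y\in H_d$ is a map $C_{2+}\wedge S^d\to A$, and
\begin{equation}\label{eq:ind}
D_V(C_{2+}\wedge S^d)\simeq\big(C_{2+}\wedge D_V(S^d)\big)\vee\big(S(\sigma\otimes V)_+\wedge S^{d\rho}\big).
\end{equation}
If $q\ge1$, a fixed point of $S(\sigma\otimes V)$ gives the norm $N(y)$, which restricts to $y\bar y$. The collapse map for $S(\sigma\otimes V)$ gives a class of degree $d\rho+\sigma\otimes V-1$ which restricts to $[y,\bar y]$, and which we denote by the same symbol.

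\subsection{Classes defined over an antipodal sphere}
For $m\ge2$, a \textbf{section} of length $m$ and degree $d$ is a map $g\colon S^d\wedge S(m\sigma)_+\to A$. Its bottom and top cells give elements $g^e\in H_d$ and $\delta g\in H_{d+m-1}$. We call $g$ \textbf{closed} if $\delta g=0$. Since $u$ is an underlying equivalence, $\bH\wedge S^\alpha\wedge S(m\sigma)_+$ depends only on $m$ and $\dim\alpha$. In particular every class gives a closed section.

\begin{lemma}\label{lem:section}
Let $g$ be a section of length $m\le q$ and degree $d$. For $0\le j<m$ there is a class $N_j(g)$ of degree $d\rho+j$. It restricts to $Q_jg^e$ if $j<m-1$, and to $Q_jg^e+g^e\cdot\delta g$ if $j=m-1$.
\end{lemma}

\begin{proof}
The map $v\mapsto(v,-v)$ from $S(m\sigma\otimes\tau)$ to $S(m\sigma)^2$ is $C_2\times\Sigma_2$-equivariant. It gives
\[
D_{m\sigma}(S^d)\to D_{m\sigma}\big(S^d\wedge S(m\sigma)_+\big)\to A,
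\]
and we take the image of the $j$th generator from Lemma~\ref{lem:two}. In the middle term, the only monomials of the right degree are $Q_jg^e$ and, if $j=m-1$, also $g^e\delta g$. Collapsing $S^{m-1}$ to a point shows that the first occurs. The transfer to the smash square kills the first. For $j=m-1$ it sends our class to the antidiagonal class $g^e\otimes\delta g+\delta g\otimes g^e\ne0$, so the second occurs.
\end{proof}

\section{The comparison maps}

\subsection{Recognizing an equivalence}
The following is a numerical variant of the basis criterion of \cite[\S2]{BW}.

\begin{lemma}\label{lem:rec}
Let $P$ be a wedge of representation spheres and of pointed complexes which are free away from the basepoint. Let $W$ be a pointed $C_2$-complex with $H_*(W^{C_2})$ of finite type. Let $\psi\colon\bH\wedge P\to\bH\wedge W$ be a module map which is an underlying equivalence.
\begin{enumerate}
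\item If $P$ and $W$ are finite, then $P$ has exactly $\dim\tilde H_*(W^{C_2})$ sphere summands.
\item Suppose that, for every $k$, at least $\sum_{i\le k}\dim\tilde H_i(W^{C_2})$ sphere summands have fixed dimension at most $k$. Then $\psi$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi_*\Phi\bH=\F[x]$ and $\pi_*\bH^{tC_2}=\F[x^{\pm1}]$, with $x=u/a$ of degree $1$ \cite{HK}. Also $\pi_*\Phi(\bH\wedge W)\cong\tilde H_*(W^{C_2})[x]$. The map $\psi^{tC_2}$ is an equivalence. For a finite complex, induction on cells shows that the Tate homotopy is obtained from the geometric homotopy by inverting $x$. Comparing ranks gives (1).

In general $\pi_*\Phi(\bH\wedge P)$ injects into $\pi_*(\bH\wedge P)^{tC_2}$, since each element comes from a finite wedge of sphere summands, and this is a retract. Hence $\pi_k\Phi\psi$ is injective. The hypothesis of (2) says that the dimension of its source is at least the finite dimension of its target. So $\Phi\psi$ is an equivalence, and therefore so is $\psi$.
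\end{proof}

Let $P$ be the wedge appearing on the right-hand side of Theorem~\ref{thm:A} or~\ref{thm:B}. In the rest of this section we prove the following.

\begin{proposition}\label{prop:under}
For a suitable $J$ there is a weight-preserving map $\bH\wedge P\to A$ which is an underlying equivalence.
\end{proposition}

\subsection{The case $p\ge1$}
Section 2 gives a class of the stated degree for each element of $\cG$. Multiplying these in some fixed order gives a map $\sE(\cG)\to A$ which hits precisely the fixed squarefree monomials. For each free orbit of squarefree monomials, add an induced sphere which hits it. Theorem~\ref{thm:Cohen} finishes the proof.

\subsection{The case $V=q\sigma$}
All sections here have length $q$. Each standard basis element of $\tilde H_*Y_0$ is represented by a closed section. This is clear for sphere summands. The top cell of $S(m\sigma)_+$ is a class, by the collapse map. For the bottom cell use the inclusion $S(q\sigma)\subset S(m\sigma)$, which is closed because $m>q$. Using the diagonal of $S(V)$, we can bracket two closed sections, and the result is closed. Thus every $b\in\cB_0$ is represented by a closed section. We put $Q_jb=N_j(b)$. This gives a class for every element of $\cG'=\cG-\cB_0$.

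\subsubsection{Operators}
Placing small disks at $v/2$, $-v/2$ and $0$ defines a $C_2\times\Sigma_2$-map $S(V\otimes\tau)\to\cD(V)_3$. It gives a map $D_V(W)\wedge A\to A$ for each $W\to A$. Every $g\in\cG'$ was defined as the image of a class in some $D_V(W)$, so it gives an operator $\hat g\colon\Sigma^{|g|}A\to A$.

We need a standard fact. The group $H_{q-1}\cD(\mathbb R^q)_k$ is dual to the span of the classes pulled back along the direction maps from the $i$th to the $j$th disk. So a map $S^{q-1}\to\cD(\mathbb R^q)_k$ on which all the direction maps have odd degree induces the operation
\begin{equation}\label{eq:CE}
(y_1,\dots,y_k)\longmapsto\sum_{i<j}[y_i,y_j]\prod_{l\ne i,j}y_l.
\end{equation}
On underlying homology, $\hat g$ sends $t$ to
\[
\begin{cases}
y\bar y\,t& g=N(y),\\
[y,\bar y]\,t+\bar y[y,t]+y[\bar y,t]& g=[y,\bar y],\\
Q_j(y)\,t+\epsilon\, y[y,t]& g=Q_jy,
\end{cases}
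\]
for some $\epsilon\in\F$. The first line is clear and the second is \eqref{eq:CE}. For the third, a closed section is nonequivariantly homotopic to a constant one. The two terms shown are the only possible monomials in the universal example, and setting $t=1$ shows that the first occurs.

Give the polynomial algebra $H_*$ an auxiliary grading $\ell$, with $\ell(Q_Ib)=2^k$ when $I$ has $k$ entries. It is preserved by $\gamma$. A bracket of polynomial generators lies in $L$, so brackets strictly lower $\ell$. If $t$ is invariant, then $\bar y[y,t]+y[\bar y,t]$ lies in the image of $1+\gamma$. Hence:
\begin{equation}\label{eq:lead}
\text{on $\hH(H_*)$, the operator $\hat g$ is multiplication by $g$ plus terms of lower $\ell$.}
\end{equation}

\subsubsection{Products}
Choose squarefree monomials $c=b_1\cdots b_k$ in $\cB_0$ which span a complement to $\ker\partial$ in $\Lambda(L_0)$. Place $k$ disks along the ray through $v\in S(V)$ and label them by the values at $v$ of the closed sections $b_i$. This is a section with bottom class $c$. By \eqref{eq:CE}, its top class is an $\ell$-homogeneous lift of $\partial c$ to $\F[\cB_0]$. Together with the unit and $Y_0$, these sections give a map
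\[
M=S^0\vee Y_0\vee(S(V)_+\wedge\mathcal C)\longrightarrow A.
\]
The homology of $(\Lambda(L_0),\partial)$ is $\Tor$ over a tensor algebra, namely $\F\oplus\tilde H_*Y_0$. Therefore $\tilde H_*M$ maps isomorphically to the quotient $\Lambda(L_0)$ of $\F[\cB_0]$.

The ring $\hH(H_*)$ is polynomial on the fixed polynomial generators of $H_*$ and the products $y\bar y$ of the others. The squarefree monomials in $\cG'$ are a basis of a subring over which it is free, and the quotient by the augmentation ideal of this subring is $\Lambda(L_0)$. Compose the operators $\hat g$ in a fixed order to obtain a map $\sE(\cG')\wedge M\to A$. By \eqref{eq:lead} and the graded Nakayama lemma, it induces an isomorphism on $\hH$.

The involution acts trivially on the homology of the source. So the map is injective on homology, and its cokernel has $\hH=0$ and is a free $\F[C_2]$-module. Adding induced spheres for a basis of this cokernel completes the proof of Proposition~\ref{prop:under}.\qed

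\section{Homology of the fixed points}

An invariant configuration consists of fixed points and free orbits. As in \cite[\S2]{Hill}, this gives
\begin{equation}\label{eq:fix}
\bP_V(Y)^{C_2}\simeq\bP_{\mathbb R^p}(Y^{C_2})\wedge K_V(Y),
\end{equation}
where
\[
K_V(Y)=\bigvee_{k\ge0}\Emb^{C_2}(kC_2,V)_+\wedge_{C_2\wr\Sigma_k}Y^{\wedge k}.
\]
The $k$th summand has weight $2k$, and $\bP_0(W)=S^0\vee W$. We write $h(-)$ for Poincar\'e series of reduced homology or of graded vector spaces, with $z$ recording weight and $s$ recording degree.

\subsection{Counting the spheres}
For a monomial $\nu$ in $z$ and $s$, put
\[
c_m(\nu)=\prod_{0\le i_1\le\dots\le i_k<m}\big(1+\nu^{2^k}s^{i_1+2i_2+\dots+2^{k-1}i_k}\big),
\]
including the factor $1+\nu$ for $k=0$. By Theorem~\ref{thm:Cohen}, this is the series of the free $\cD(\mathbb R^m)$-algebra on one class. Separating the sequences with $i_k=m-1$ gives
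\begin{equation}\label{eq:rec}
c_m(\nu)=c_{m-1}(\nu)\,c_m(\nu^2s^{m-1}).
\end{equation}
For $y$ of weight $r$, dimension $d$ and fixed dimension $f$, put $\lambda_y=z^rs^f$ and $\mu_y=z^{2r}s^d$. Define
\[
F_V(y)=\prod_I(1+\lambda_{Q_Iy}),\qquad G_V(y)=c_p(\lambda_y)\prod_{j=0}^{q-1}c_{n-j}(s^j\mu_y).
\]

\begin{lemma}\label{lem:count}
For finite $V$, the factors $1+z^rs^e$ of $F_V(y)$ can be matched bijectively with those of $G_V(y)$, preserving $r$ and never decreasing $e$.
\end{lemma}

\begin{proof}
Write $\preceq$ for the existence of such a matching. We induct on $n$; for $n=0$ both sides are $1+\lambda_y$. Obtain $V'$ from $V$ by removing a summand $1$ or $\sigma$, according as a largest entry of \eqref{eq:list} lies in its first or second part. Then $\mu_{\xi y}=\mu_y^2s^{n-1}$, while $\lambda_{\xi y}$ is $\lambda_y^2s^{p-1}$ in the first case and $\mu_ys^{q-1}$ in the second. We claim that
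\[
F_V(y)\preceq F_{V'}(y)\,F_V(\xi y),\qquad G_V(y)=G_{V'}(y)\,G_V(\xi y).
\]

The sequences ending in $n-1$ contribute $F_V(\xi y)$. The others index the factors of $F_{V'}(y)$. The $(i+1)$st smallest entry of \eqref{eq:list} cannot decrease when $f$ increases or when an entry is deleted. This proves the first claim.

For the second, \eqref{eq:rec} gives
\[
c_{n-j}(s^j\mu_y)=c_{n-1-j}(s^j\mu_y)\,c_{n-j}(s^j\mu_{\xi y}).
\]
If $V'=V-1$, combine this with $c_p(\lambda_y)=c_{p-1}(\lambda_y)c_p(\lambda_{\xi y})$. If $V'=V-\sigma$, the factor $c_{n-1-j}(s^j\mu_y)$ with $j=q-1$ is absent from $G_{V'}(y)$, but it equals $c_p(\lambda_{\xi y})$.

Now iterate both claims with $\xi y,\xi^2y,\dots$, whose weights tend to infinity, and apply the inductive hypothesis to each factor $F_{V'}$.
\end{proof}

Put
\[
\kappa_V(Y)=\prod_{b\in\cB_0\amalg\cB_1}\ \prod_{j=0}^{q-1}c_{n-j}(s^j\mu_b)\ \cdot\prod_{w\in\cW}c_n(\mu_w)\,c_{p+1}(s^{q-1}\mu_w).
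\]

\begin{corollary}\label{cor:count}
The sphere summands of $P$ can be matched bijectively with the monomials of $h(\bP_{\mathbb R^p}(Y^{C_2}))\,\kappa_V(Y)$, preserving weight, so that the fixed dimension of each sphere is at most the exponent of $s$ in its partner.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:count} to each $b\in\cB_0\amalg\cB_1$. This accounts for the first product in $\kappa_V(Y)$ and leaves the factors $c_p(\lambda_b)$. For $b=[\xi^kw,\xi^k\bar w]$ we have $\lambda_b=s^{q-1}\mu_{\xi^kw}$, and iterating \eqref{eq:rec} gives
\[
\prod_{k\ge0}c_p(s^{q-1}\mu_{\xi^kw})=c_{p+1}(s^{q-1}\mu_w).
\]
The generators $N(Q_Iw)$ contribute $c_n(\mu_w)$.

If $p\ge1$, then $\prod_{b\in\cB_0}c_p(\lambda_b)=h(\bP_{\mathbb R^p}(Y^{C_2}))$ by Theorem~\ref{thm:Cohen}, since $V-1$ has fixed dimension $p-1$. If $p=0$, then for $b\in\cB_0$ we omit the factor $1+\lambda_b$ from both sides of Lemma~\ref{lem:count}; it is the only factor of its weight. In its place, the spheres in $S^0\vee Y_0$ contribute $h(S^0\vee Y^{C_2})$.
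\end{proof}

\subsection{Configurations of free orbits}
The space $K_V(Y)$ is built from configurations in $\mathbb R^{p+1}\times\RP^{q-1}$, with labels in a bundle with fibre $Y$. For untwisted labels, the next result is a case of the theorem of B\"odigheimer, Cohen and Taylor \cite{BCT}. Induced summands twist the labels, so we give a separate proof.

\begin{proposition}\label{prop:K}
Under the hypotheses of Theorem~\ref{thm:A} or~\ref{thm:B}, or if $q=1$, we have $h(K_V(Y))=\kappa_V(Y)$.
\end{proposition}

\begin{proof}
For $q=0$ both sides are $1$. For $q=1$ we have $K_V(Y)\simeq\bP_{\mathbb R^n}(Y)$ with weights doubled, and $\kappa_V(Y)=\prod_{b\in\cB}c_n(\mu_b)$, so Theorem~\ref{thm:Cohen} (or PBW) applies. Let $q\ge2$ and induct on $q$.

\emph{Step 1: total dimensions.} By Proposition~\ref{prop:under}, Lemma~\ref{lem:rec}(1), Corollary~\ref{cor:count} and \eqref{eq:fix}, the formula holds at $s=1$.

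\emph{Step 2: a fibration.} Replace $Y$ by $\Sigma^{N\rho}Y$ with $N$ large. By the Thom isomorphism this substitutes $zs^N$ for $z$ on both sides. Put $Z=\Sigma^VY$. Restriction to $S((q-1)\sigma)$ gives a fibration of loop spaces $G\xrightarrow{\iota}E\to B$, where
\begin{gather*}
E=\Map_*^{C_2}\big(S^{p+1}\wedge S(q\sigma)_+,Z\big),\qquad
B=\Map_*^{C_2}\big(S^{p+1}\wedge S((q-1)\sigma)_+,Z\big),
\end{gather*}
and $G=\Omega^nZ$. Scanning and stable splitting for configurations with connected labels in a bundle \cite{MT} identify $E_+$ stably with $K_V(Y)$, and $B_+$ with $K_{V-\sigma}(\Sigma^\sigma Y)$. The series of the latter is known by induction. We double the weights in $H_*G$, and we use the bar spectral sequence
\begin{equation}\label{eq:bar}
\Tor^{H_*G}(\F,H_*E)\Longrightarrow H_*B.
\end{equation}
Classes of weight $r$ lie in degrees between $Nr$ and $Nr+cr$, with $c$ independent of $N$. Since we may check the formula in a bounded range of weights, we can take $N$ so large that all maps and differentials preserve weight in that range.

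\emph{Step 3: permanent cycles.} Write $H_*G=R\otimes S$, where
\[
R=\F[Q_Ib,\ Q_Iw],\qquad S=\F[Q_Iw+Q_I\bar w],
\]
with $I\ge1$, $b\in\cB_0\amalg\cB_1$ and $w\in\cW$. These generators are homology suspensions, because $Y$ is a suspension, and so they are primitive.

The cellular boundary of the top cell of $S(q\sigma)$ is a self-map of $C_{2+}\wedge S^{q-1}$. Its composite with the collapse map from $S(q\sigma)_+$ is null. It therefore induces a loop map $\phi\colon G\to G$ such that $\iota\phi$ is null as a loop map. Up to homotopy, $\phi(x)=x^{\pm1}(\gamma x)^{\pm1}$, so $\phi_*(g)=g+\bar g$ for primitive $g$. Thus $\phi_*$ is a split surjection of algebras onto $S$, and $S$ acts trivially on $H_*E$. The $E^2$-term of \eqref{eq:bar} is consequently
\[
\Lambda\otimes\Tor^R(\F,H_*E),\qquad\Lambda=\Tor^S(\F,\F).
\]

The nullhomotopy of $\iota\phi$ gives a map to \eqref{eq:bar} from the bar spectral sequence for the trivial action of $G$ on $E$. That spectral sequence collapses: by Theorem~\ref{thm:Cohen}, the exterior algebra $\Tor^{H_*G}(\F,\F)$ has the same series as $H_*\Omega^{n-1}Z$. The image of its $E^2$-term is $\Lambda\otimes\Tor_0^R(\F,H_*E)$, which therefore consists of permanent cycles.

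\emph{Step 4: freeness over $R$.} We have
\[
h(R)=\prod_{b\in\cB_0\amalg\cB_1}c_n(\mu_b)\prod_{w\in\cW}c_n(\mu_w),\qquad h(\Lambda)=\prod_{w\in\cW}c_{n-1}(s\mu_w).
\]
Passing from $(V,Y)$ to $(V-\sigma,\Sigma^\sigma Y)$ raises the degree of every Lie element by one. The definition of $\kappa$ then gives
\begin{equation}\label{eq:kappa}
\kappa_V(Y)\,h(\Lambda)=\kappa_{V-\sigma}(\Sigma^\sigma Y)\,h(R)=h(B_+)\,h(R).
\end{equation}
Put $T_i=\Tor_i^R(\F,H_*E)$. Suppose that $T_1\ne0$. Let $r$ be its lowest weight, and let $t>0$ be its total dimension in that weight. A minimal resolution shows that $T_i$ vanishes in weights at most $r$ for $i\ge2$. In these weights the $E^2$-term is thus $(\Lambda\otimes T_0)\oplus T_1$. The second summand lies in filtration one, so it also consists of permanent cycles, and there are no differentials. At $s=1$ and modulo $z^{r+1}$, we obtain
\[
h(B_+)=h(\Lambda)h(T_0)+tz^r,\qquad h(E_+)=h(R)h(T_0)-tz^r.
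\]
Hence $h(B_+)h(R)-h(E_+)h(\Lambda)=2tz^r$ there. This contradicts Step~1 and \eqref{eq:kappa}.

So $H_*E$ is free over $R$ and \eqref{eq:bar} collapses. It follows that $h(E_+)h(\Lambda)=h(B_+)h(R)$ as series in $z$ and $s$, and \eqref{eq:kappa} gives $h(E_+)=\kappa_V(Y)$.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
By \eqref{eq:fix}, Proposition~\ref{prop:K} and Corollary~\ref{cor:count}, the map of Proposition~\ref{prop:under} satisfies the hypothesis of Lemma~\ref{lem:rec}(2) in each weight.
\end{proof}

\begin{corollary}
Let $2\le\dim V<\infty$. Then every weight summand of $\bP_V(X)$ has free homology, for every $X$ with free homology, if and only if $\rho\subset V$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:A}. If $p=0$, then $S(V)_+$ is a summand of $D_V(S^0\vee S^0)$. If $q=0$, then $S(\sigma\otimes V)_+$ is a summand of $D_V(C_{2+})$ by \eqref{eq:ind}. Both are antipodal of length $\dim V\ge2$.
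\end{proof}

\begin{remark}
For $V=\rho$ and $X=S^1$, the class $Q_1^kx$ has degree $2^k\rho+1-\rho$, and $Q_0Q_1^kx$ has degree $(2^{k+1}-1)\rho$. These are the degrees of the generators $t_k$ and $e_{k+1}$ of \cite{BW}.
\end{remark}

\section{Infinite loop spaces}

Let $V=\infty\rho$. There are now no brackets, and we can allow antipodal summands of every length.

\begin{lemma}\label{lem:stable}
For a section $g$ of length $m\ge2$ and any $i\ge0$, there is a section $Q_ig$ of length $m$ with bottom class $Q_ig^e$ and top class $Q_{i-m+1}\delta g$. Here operations with negative index are zero.
\end{lemma}

\begin{proof}
Apply the composite
\[
D_{\mathbb R^\infty}(S^d)\wedge S(m\sigma)_+\to D_{\mathbb R^\infty}\big(S^d\wedge S(m\sigma)_+\big)\to A,
\]
whose first map is the diagonal, to the generator of degree $2d+i$. In the middle term, the top class is a combination of $Q_{i+m-1}g^e$, of $Q_{i-m+1}\delta g$ and, when $i=0$, of $g^e\delta g$. Collapsing $S^{m-1}$ to a point excludes the first term. Projecting $S^{m-1}_+$ to $S^{m-1}$ shows that the second occurs, since Dyer--Lashof operations commute with suspension. For $i=0$ the top class is $2g^e\delta g=0$.
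\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We map each factor to $A$ and multiply. For a sphere summand with generator $x$, use the classes $Q_Ix$. For an induced summand with underlying basis $y,\bar y$, use the induced spheres on the $Q_Iy$ and the norms $N(Q_Iy)$.

A summand of length $m\ge2$ is a section $g$; put $y=g^e$ and $x=\delta g$. For $I\ge m-1$, the section $Q_Ig$ has bottom class $Q_Iy$ and top class $Q_{I'}x$, where $I'$ is obtained by subtracting $m-1$ from each entry. Every $I'$ arises exactly once. We use these sections, together with the classes $N_j(Q_Ig)$ for $0\le j<m$ and $I\ge j$. By Lemma~\ref{lem:section}, the latter restrict to $Q_jQ_Iy$ if $j<m-1$, and to
\[
Q_Iy\cdot Q_{I'}x+Q_{m-1}Q_Iy\qquad\text{if }j=m-1.
\]
Filter $H_*$ by the number of factors in a squarefree monomial. The associated graded ring is exterior on the generators of Theorem~\ref{thm:Cohen}. In it, the first product in the statement gives the exterior algebra on all the $Q_{I'}x$ and the $Q_Iy$ with $I\ge m-1$. The second gives the exterior algebra on the remaining $Q_Iy$. So our map is an underlying equivalence.

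In \eqref{eq:fix} we now have $K_V(Y)\simeq\bP_{\mathbb R^\infty}(Y_{hC_2})$, where $Y_{hC_2}=EC_{2+}\wedge_{C_2}Y$. The series of the fixed points is therefore a product over the summands of $Y$.

A summand of length $m$ contributes $\prod_{j<m}c_\infty(s^j\mu_y)$. The sphere $S^{d_I\rho+j}$ has fixed dimension $d_I+j$. This is the degree obtained by subtracting $j$ from each entry of $I$ and applying the resulting operation to a class of degree $|y|+j$. So for this factor the spheres match the fixed homology exactly.

A sphere summand contributes $c_\infty(\lambda_x)\prod_{j\ge0}c_\infty(s^j\mu_x)$, which is the coefficientwise limit of the $G_{k\rho}(x)$. Fix a weight and a bound on the exponent of $s$. Within these constraints, $F_{\infty\rho}(x)$ has at least as many monomials as $F_{k\rho}(x)$, by the monotonicity of \eqref{eq:list}. By Lemma~\ref{lem:count} it then has at least as many as $G_{k\rho}(x)$, for every $k$.

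Such inequalities between partial sums are preserved by products of series with nonnegative coefficients. Lemma~\ref{lem:rec}(2) therefore applies in each weight.
\end{proof}

\appendix

\section{An invariant basis for the free Lie algebra}

The module structure of a free Lie algebra on a free module for a cyclic group of prime order was determined by Bryant and St\"ohr \cite{BS}. We need the fixed basis elements in a particular form, so we include a proof. The reversal of words that we use is the involution on the signed James construction \cite[\S4]{Hill}.

\begin{theorem}\label{thm:Lie}
Let $U=U_0\oplus U_1$ be a finite dimensional graded $\F[C_2]$-module, with $U_0$ trivial and $U_1$ free. Regard the free Lie algebra $L(U)$ as a subspace of the tensor algebra. There is a set $\cW\subset L(U)$, homogeneous for weight and degree, such that
\[
\cW\amalg\overline{\cW}\amalg\{[w^{2^k},\bar w^{2^k}]\mid w\in\cW,\ k\ge0\}
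\]
is a basis of a complement to $L(U_0)$.
\end{theorem}

Since bracketing with $w^2$ is bracketing twice with $w$, the last set is $\cB_1$.

\begin{proof}
By Lazard elimination, $L(U)=L(U_0)\oplus L'$, where $L'$ is the free Lie algebra on $U'=T(U_0)\otimes U_1$. This is a free $C_2$-module, and it is finite dimensional in each weight. Let $T$ be the tensor algebra on $U'$, and let $\chi$ be the anti-automorphism of $T$ extending $\gamma$ on $U'$. In characteristic two, $\chi$ agrees with $\gamma$ on $L'$ and on powers of its elements. We compute $\hH$ with respect to $\chi$.

The involution $\chi$ permutes the words in an invariant basis of $U'$, and the fixed words are those of the form $v\chi(v)$. Hence
\[
\nu\colon T\to\hH(T),\qquad\nu(v)=v\chi(v),
\]
is a linear isomorphism which doubles weight.

Suppose that the basis has been found in weights less than $r$. Let $y$ range over the powers $w^{2^k}$ of the elements of $\cW$ found so far, and let $\mathcal F$ be the set of the $[y,\bar y]$ of weight $r$. In $\hH(T)$ we have $[y,\bar y]=\nu(y+\bar y)$, and the elements $y+\bar y$ are independent by PBW. So $\mathcal F$ is independent in $\hH(L'_r)$. It suffices to show that $\dim\hH(L'_r)=|\mathcal F|$. The span of $\mathcal F$ then has a free homogeneous complement in $L'_r$, from which we choose the new elements of $\cW$.

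Consider the commutative monomials of weight $r$ in the basis of $L'_{<r}$. They are permuted by $\chi$, and the fixed ones are the products of factors $w\bar w$ and $[y,\bar y]$. If $t\in T$ is fixed by $\chi$, then so are
\[
wt\bar w\qquad\text{and}\qquad[y,\bar y]\,t+[\bar y,[y,t]],
\]
the second by the Jacobi identity. Bracketing with $y=w^{2^k}$ preserves the PBW filtration. The symbols of these two elements are therefore $w\bar w$ and $[y,\bar y]$ times the symbol of $t$. Starting from $t=1$, we lift each fixed monomial to a fixed element of $T$. We lift each free orbit of monomials to a pair $t,\chi(t)$. By PBW, these lifts span a $\chi$-stable complement to $L'_r$ in $T_r$. Hence $\dim\hH(L'_r)$ is $\dim\hH(T_r)$ minus the number of fixed monomials.

Write $|\cdot|$ for weight. By $\nu$ and PBW, the series of $\hH(T)$ through weight $r$ is
\[
\prod_w\frac1{(1-z^{2|w|})^2}\prod_y\frac1{1-z^{4|y|}}
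=\prod_w\frac1{1-z^{2|w|}}\prod_y\frac1{1-z^{2|y|}}.
\]
The equality holds because each $y$ is either some $w$ or the square of another $y$. The coefficient of $z^r$ on the right is the number of fixed monomials plus $|\mathcal F|$, as required.
\end{proof}

\end{document}
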